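\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\zv}{\boldsymbol{0}}
\newcommand{\ov}{\boldsymbol{1}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\corr}{\operatorname{corr}}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title{A Maximum Principle for Gaussian Broadcast on Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiradilok and Mossel introduced a broadcast process in which each vertex of a layered grid stores a weighted sum of noisy copies of the values of its parents. They determined when a distant layer remains correlated with the initial signal. We give short, self-contained proofs of their two threshold theorems.
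\begin{itemize}
\item The finite model. On the orthant, reconstruction fails exactly when the total incoming weight at every vertex is at most one. We deduce the difficult direction, non-reconstruction, from a maximum principle, with no estimates on random walks or multinomial coefficients. We also improve the known decay of the correlation from an iterated logarithm to a power, and show that one vertex per layer suffices whenever reconstruction is possible.
\item The infinite model. On the half-space, all three regimes for bounded windows follow from one Fourier identity.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
In this paper we give a short proof of the reconstruction threshold for the Gaussian broadcast model of Jiradilok and Mossel~\cite{JM}.

A signal $X_0$ is placed at the corner of the orthant $\Z_{\ge0}^{d+1}$. A vertex with $i$ parents adds up noisy copies of their values and multiplies the result by a weight $\alpha_i$. Can some linear combination of the values on a distant layer stay correlated with $X_0$? The main theorem of~\cite{JM} says that it can if and only if $i\alpha_i>1$ for some $i$. In particular, plain averaging forgets the signal in every dimension. The difficulty lies in the negative direction, because the linear combination may have coefficients of both signs.

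The only earlier proof we know is the original one. It bounds $\ell^1$ norms of the coefficients on $d+1$ layers whose heights are iterated logarithms of one another. It links these layers through path counts and explicit estimates for sums of squared multinomial coefficients, telescopes the resulting inequalities, and ends with a case analysis near the origin~\cite[\S4.1 and \S8]{JM}. (Numbering and comparisons refer to the arXiv version of~\cite{JM}.)

We start from the same elementary variance formula, which we reprove, and then argue differently.
\begin{itemize}
\item {\em The finite model}. If reconstruction were possible, a limit of estimators would give a nonzero square-summable solution of a linear recurrence on the orthant. Take a face of largest dimension in whose interior this solution is not identically zero. There the boundary terms drop out of the recurrence, so each value is at most the next one along a suitable infinite path, in absolute value. This contradicts square-summability. The full proof is the two paragraphs of Subsection~\ref{subsec:in-box}.
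\item {\em The infinite model}. The second threshold theorem of~\cite{JM} concerns bounded windows in a half-space. We derive it from Parseval's identity, which replaces the window averaging and the binomial and trinomial estimates of~\cite[\S\S6--8]{JM}.
\end{itemize}

\subsection{Related models and methods}
The Gaussian model was proposed as an analogue of the discrete broadcast model of Makur, Mossel, and Polyanskiy~\cite{MMP}. On trees, Evans, Kenyon, Peres, and Schulman~\cite{EKPS} related linear estimators to flows and their energy. Passing to a limit of flows of bounded energy is a standard device in the theory of electrical networks, familiar from Lyons's criterion for transience~\cite{Lyo}. Following a path along which a subharmonic function does not decrease is the usual proof of the discrete maximum principle. What we add is the observation that, after the limit is taken, this principle can be applied on a single face of the orthant.

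At criticality, the infinite model is an instance of Hammersley's serial harness~\cite{Ham}. The transition at $d=3$ for the variance at one site goes back to that work; see also~\cite{FN} for continuous time. The integral in Section~\ref{s:half-space} is the one in the Chung--Fuchs recurrence test~\cite{CF}. None of these results is assumed below.

\section{Formal Definitions and Main Results}\label{s:defns}
\subsection{Preliminaries}
\subsubsection{The Two Posets}
Fix an integer $d\ge0$, and put $n:=d+1$ and $[n]:=\{1,\dots,n\}$. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and let $|v|:=v_1+\dots+v_n$. We work with one of the sets
\[
P=\Z_{\ge0}^{n}\qquad\text{or}\qquad P=\HS_n:=\{v\in\Z^n:|v|\ge0\},
\]
ordered coordinatewise. The first gives the \defn{finite model} and the second the \defn{infinite model}. The \defn{layers} of $P$ are $L_t:=\{v\in P:|v|=t\}$.

The \defn{children} of $v\in P$ are $v+e_1,\dots,v+e_n$. Its set of \defn{parents} is $\fp(v):=\{v-e_1,\dots,v-e_n\}\cap P$, and its \defn{type} is $s(v):=|\fp(v)|$. In the infinite model every vertex outside $L_0$ has type $n$. In the finite model the type is the number of positive entries, so
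\begin{equation}\label{eq:children}
\text{a vertex of type $i$ has $i$ children of type $i$ and $n-i$ of type $i+1$.}
\end{equation}
In the finite model we also have $|L_k|\le(k+1)^d$.

\subsubsection{The Process and Reconstruction}
Fix $\alpha_1,\dots,\alpha_n,\varepsilon,\sigma_0>0$ and $\mu_0\in\mathbb R$. Take independent variables $X_0\sim\mathcal N(\mu_0,\sigma_0^2)$ and $W_{u,v}\sim\mathcal N(0,1)$, where $v\in P$ and $u\in\fp(v)$. Set $X_v:=X_0$ on $L_0$, and on later layers set
\begin{equation}\label{eq:model}
X_v:=\alpha_{s(v)}\sum_{u\in\fp(v)}\bigl(X_u+\varepsilon W_{u,v}\bigr).
\end{equation}
The constants implied by $\ll$ and $\asymp$ depend only on $d$ and these fixed parameters.

\begin{definition}[\cite{JM}]
An \defn{estimator} on $L_t$ is a finite linear combination $\sum_{u\in L_t}a_uX_u$ with positive variance. \defn{Reconstruction} is possible if there are estimators $\zeta_t$ on $L_t$, for $t\ge0$, with $\corr(\zeta_t,X_0)\not\to0$. The reconstruction is called
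\begin{itemize}
\item \defn{convex} if all coefficients are nonnegative;
\item \defn{local} if, for some $N$ independent of $t$, the coefficients of each $\zeta_t$ are supported in a \defn{window} of width $N$, that is, an integer translate of $[0,N)^n$;
\item \defn{single-vertex} if it is local with $N=1$.
\end{itemize}
\end{definition}

\subsection{Main Results}
\subsubsection{The Finite Model}
Our main purpose is to prove the following theorem.

\begin{theorem}[{\cite[Theorem~2.1]{JM}}]\label{thm:orthant}
Consider the finite model with any $d\ge0$.
\begin{itemize}
\item[(a)] If $\alpha_i>1/i$ for some $i\in[n]$, then convex reconstruction is possible.
\item[(b)] If $\alpha_i\le1/i$ for every $i\in[n]$, then reconstruction is impossible.
\end{itemize}
\end{theorem}
The proof consists of Lemma~\ref{l:energy} and Subsections~\ref{subsec:in-box} and~\ref{subsec:out-box}. With a little more work, both parts can be strengthened.

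\begin{theorem}\label{thm:stronger}
Consider the finite model with any $d\ge0$.
\begin{itemize}
\item[(a)] If $\alpha_i>1/i$ for some $i\in[n]$, then there are vertices $u_t\in L_t$ such that $\inf_t\corr(X_{u_t},X_0)>0$.
\item[(b)] If $\alpha_i\le1/i$ for every $i\in[n]$, then every estimator $\zeta$ on $L_t$, $t\ge1$, satisfies
\[
|\corr(\zeta,X_0)|\ll t^{-1/(2\cdot3^d)}.
\]
\end{itemize}
\end{theorem}
Part~(a) settles the question on local reconstruction in~\cite[\S9.1]{JM}. Part~(b) improves on~\cite[Theorem~4.6]{JM}, where the bound is of order one over the $(2d+2)$-fold iterated logarithm of $t$. We prove Theorem~\ref{thm:stronger} in Subsections~\ref{subsec:rate} and~\ref{subsec:single}; nothing else depends on it.

\subsubsection{The Infinite Model}
Here $\alpha_n$ is the only weight that occurs.

\begin{theorem}[{\cite[Theorem~2.4]{JM}}]\label{thm:half-space}
Consider the infinite model with any $d\ge0$, and let $\lambda:=n\alpha_n$.
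\begin{itemize}
\item[(a)] For $\lambda>1$, single-vertex reconstruction is possible.
\item[(b)] For $\lambda<1$, local reconstruction is impossible.
\item[(c)] For $\lambda=1$, the conclusion of {\rm(a)} holds when $d\ge3$, and that of {\rm(b)} holds when $d\le2$.
\end{itemize}
\end{theorem}
Section~\ref{s:half-space} contains the proof.

\subsubsection{Summary}
In the finite model, all the notions of reconstruction are equivalent to $\max_i i\alpha_i>1$. In the infinite model, all the local notions coincide. As in~\cite{JM}, each positive result gives a correlation bounded below on all layers, and not only along a subsequence. The two further results of~\cite{JM} on critical weights, an exact formula for $d=1$ and a rate for convex estimators, are neither used nor reproved here.

\section{Reduction to a Recurrence}\label{s:reduction}
In this section, we express the correlation through a deterministic array, as in~\cite[Proposition~4.1]{JM}. Given an estimator $\zeta=\sum_{u\in L_t}a_uX_u$, extend its coefficients to $L_{t-1},\dots,L_0$ in turn by the \defn{dual recurrence}
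\begin{equation}\label{eq:dual}
a_v=\sum_{w\text{ child of }v}\alpha_{s(w)}\,a_w.
\end{equation}
Define the \defn{signal} and the \defn{energy} of $\zeta$ by
\[
A:=\sum_{v\in L_0}a_v,\qquad E:=\sum_{1\le|v|\le t}a_v^2.
\]
In the finite model, $A=a_{\zv}$.

\begin{lemma}\label{l:energy}
In both models, $\corr(\zeta,X_0)^2\asymp A^2/(A^2+E)$.
\end{lemma}
\begin{proof}
For $1\le k\le t$, equations \eqref{eq:model} and \eqref{eq:dual} give
\[
\sum_{v\in L_k}a_vX_v-\sum_{v\in L_{k-1}}a_vX_v=\varepsilon\sum_{v\in L_k}\alpha_{s(v)}a_v\sum_{u\in\fp(v)}W_{u,v}.
\]
Summing over $k$ writes $\zeta-AX_0$ as a combination of the independent noises. Hence
\[
\corr(\zeta,X_0)^2=\frac{\sigma_0^2A^2}{\sigma_0^2A^2+\varepsilon^2\sum_{1\le|v|\le t}s(v)\alpha_{s(v)}^2a_v^2}.
\]
The factors $s(v)\alpha_{s(v)}^2$ are positive and take at most $n$ values.
\end{proof}

\section{The Finite Model}\label{s:orthant}
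Throughout this section, $P=\Z_{\ge0}^n$. The first two subsections prove Theorem~\ref{thm:orthant}, and the last two prove Theorem~\ref{thm:stronger}.

\subsection{Inside the Box}\label{subsec:in-box}
Assume that $\alpha_i\le1/i$ for every $i\in[n]$.

\begin{proof}[Proof of Theorem~\ref{thm:orthant}(b)]
Suppose that reconstruction is possible. By Lemma~\ref{l:energy} and rescaling, there is a constant $K$ such that infinitely many layers carry an estimator with $a_{\zv}=1$ and $E\le K$. Their arrays are uniformly bounded, so a diagonal subsequence converges at every vertex of $P$. Call the limit $a$. It has $a_{\zv}=1$, it satisfies \eqref{eq:dual} at every vertex, and $\sum_va_v^2\le1+K$ by Fatou's lemma.

Let $i$ be the largest type of a vertex at which $a$ is nonzero. By \eqref{eq:dual} at $\zv$, we have $i\ge1$. Since $a$ vanishes on all vertices of type $i+1$, \eqref{eq:children} and \eqref{eq:dual} show that each vertex $v$ of type $i$ satisfies
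\[
a_v=\alpha_i\,(a_{w_1}+\dots+a_{w_i}),
\]
where $w_1,\dots,w_i$ are its children of type $i$. As $\alpha_i\le1/i$, one of these children has $|a_{w_j}|\ge|a_v|$. Start from a vertex $v$ of type $i$ with $a_v\ne0$ and repeat this step. We obtain infinitely many vertices $w$ with $|a_w|\ge|a_v|>0$, which contradicts $\sum_wa_w^2<\infty$.
\end{proof}

\subsection{Outside the Box}\label{subsec:out-box}
For the remaining weights, a square-summable solution of \eqref{eq:dual} can be written down.

\begin{proof}[Proof of Theorem~\ref{thm:orthant}(a)]
Let $i$ be the least index with $\lambda:=i\alpha_i>1$. Put $\alpha_0:=0$ and $\kappa_0:=1$, and define $\kappa_1,\dots,\kappa_i$ by
\[
\lambda\kappa_j=j\alpha_j\kappa_j+(i-j)\alpha_{j+1}\kappa_{j+1}\qquad(0\le j<i).
\]
These numbers are positive, because $j\alpha_j\le1<\lambda$ for $j<i$. Let $a_v:=\kappa_{s(v)}\lambda^{-|v|}$ on the face $Q:=\Z_{\ge0}^i\times\{0\}^{n-i}$, and let $a_v:=0$ elsewhere. At a vertex of $Q$ of type $j<i$, equation \eqref{eq:dual} is the relation just displayed. At a vertex of $Q$ of type $i$, it is $\lambda=i\alpha_i$. Outside $Q$, both of its sides vanish.

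Thus, for every $t$, the convex estimator $\sum_{u\in L_t}a_uX_u$ has $A=1$ and $E\ll\sum_{k\ge1}(k+1)^d\lambda^{-2k}<\infty$. Lemma~\ref{l:energy} finishes the proof.
\end{proof}

\begin{remark}
Up to scaling, this is the estimator of~\cite[\S4.2]{JM}. We take $i$ minimal to guarantee that its coefficients are nonnegative.
\end{remark}

\subsection{Rate of Convergence}\label{subsec:rate}
The path argument of Subsection~\ref{subsec:in-box} can also be run on a finite array, with the children of higher type treated as an error term.

\begin{proof}[Proof of Theorem~\ref{thm:stronger}(b)]
We may assume that $t\ge n$. Scale $\zeta$ so that $\sum_{|v|\le t}a_v^2=1$. By Lemma~\ref{l:energy}, it is enough to bound $|a_{\zv}|$. Put
\[
r_1:=\bigl\lfloor(t/n)^{1/3^d}\bigr\rfloor\ge1,\qquad r_{i+1}:=r_i^3,
\]
so that $r_1+\dots+r_n\le t$. Let $m_{n+1}:=0$, and for $i\in[n]$ let
\[
m_i:=\max\bigl\{|a_v|: s(v)=i,\ |v|\le1+r_1+\dots+r_{i-1}\bigr\}.
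\]

Build a path of $r_i$ vertices that starts at a vertex attaining $m_i$ and always moves to a child of type $i$ with the largest $|a|$. The path does not go beyond layer $r_1+\dots+r_i$. So \eqref{eq:children} and \eqref{eq:dual} give, for each of its steps from $v$ to $w$,
\[
|a_v|\le|a_w|+n\,m_{i+1}.
\]
By our normalization, some vertex of the path has $|a|\le r_i^{-1/2}$. Therefore $m_i\le r_i^{-1/2}+nr_im_{i+1}$, that is,
\[
\sqrt{r_i}\,m_i\le1+n\sqrt{r_{i+1}}\,m_{i+1}.
\]
It follows that $\sqrt{r_1}\,m_1\le1+n+\dots+n^{d}$. Finally, \eqref{eq:dual} at $\zv$ yields $|a_{\zv}|\le nm_1\ll r_1^{-1/2}\ll t^{-1/(2\cdot3^d)}$.
\end{proof}

\subsection{Single-Vertex Reconstruction}\label{subsec:single}
On each layer we use a vertex whose covariance with $X_0$ is largest.

\begin{proof}[Proof of Theorem~\ref{thm:stronger}(a)]
The face $\Z_{\ge0}^i\times\{0\}^{n-i}$ contains the parents of all its vertices, so the process on it is the finite model on $\Z_{\ge0}^i$. We may therefore assume that $\lambda:=n\alpha_n>1$.

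Give a path $z_0,\dots,z_m$, in which each vertex is a child of the previous one, the weight $\alpha_{s(z_1)}\cdots\alpha_{s(z_m)}$. Let $p(x\to y)$ be the total weight of the paths from $x$ to $y$, and let $\beta:=\min\{1,\alpha_1,\dots,\alpha_n\}$. For $x\le y\le z$ we have
\begin{equation}\label{eq:concat}
p(x\to y)\ge\beta^{|y|-|x|},\qquad p(x\to z)\ge p(x\to y)\,p(y\to z).
\end{equation}
Choose $u\in L_t$ maximizing $p(\zv\to u)$. The array of the estimator $X_u$ is $a_v=p(v\to u)$, and $a_{\zv}>0$. We claim that
\begin{equation}\label{eq:claim}
a_{\zv}\ge\beta^n\lambda^{k-n}(k+1)^{-d}\,a_v\qquad(v\in L_k,\ 0\le k\le t).
\end{equation}
This gives $E/A^2\ll\sum_{k\ge1}(k+1)^{3d}\lambda^{-2k}<\infty$, and the theorem then follows from Lemma~\ref{l:energy}.

To prove \eqref{eq:claim}, we may assume $v\le u$, since otherwise $a_v=0$. For $k<n$, apply \eqref{eq:concat} to $\zv\le v\le u$. For $k\ge n$, let $\tau$ be the $\{0,1\}$-vector with the same support as $v$, and let $\ov:=(1,\dots,1)$. The vertices $\tau+x$ and $v+x$ have the same type for every $x\in P$, so $p(\tau\to\tau+u-v)=a_v$. Applying \eqref{eq:concat} to
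\[
\zv\le\tau\le\tau+u-v\le y:=\ov+u-v
\]
gives $p(\zv\to y)\ge\beta^na_v$. All entries of $y$ are positive and $|y|=t-(k-n)$. Hence the paths from $y$ to $L_t$ have total weight $\lambda^{k-n}$ and at most $(k+1)^d$ distinct endpoints. Some $z\in L_t$ therefore has $p(y\to z)\ge\lambda^{k-n}(k+1)^{-d}$. By the choice of $u$,
\[
a_{\zv}\ge p(\zv\to z)\ge p(\zv\to y)\,p(y\to z),
\]
and \eqref{eq:claim} follows.
\end{proof}

\section{The Infinite Model}\label{s:half-space}
This section proves Theorem~\ref{thm:half-space}, so $P=\HS_n$ and $\lambda=n\alpha_n$. When $d=0$, the two models coincide and each layer is one vertex, so Theorem~\ref{thm:orthant} applies. From now on $d\ge1$.

\subsection{Signal and Energy Computations}
Let $T:=[-\pi,\pi]^d\times\{0\}\subset\mathbb R^n$, and let $\mathrm d\theta$ be the uniform probability measure on $T$. For an estimator on $L_t$ with $t\ge1$, and for $\theta\in T$, put
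\[
f_k(\theta):=\sum_{v\in L_k}a_ve^{\mathrm i v\cdot\theta},\qquad\varphi(\theta):=\frac1n\sum_{j=1}^ne^{-\mathrm i\theta_j}.
\]
The dual recurrence says that $f_{k-1}=\lambda\varphi f_k$. A vertex of $L_k$ is determined by its first $d$ entries, so Parseval's identity applies on each layer. We obtain
\begin{equation}\label{eq:parseval}
A=\lambda^tf_t(0),\qquad E=\int_T|f_t|^2\sum_{k=0}^{t-1}|\lambda\varphi|^{2k}\,\mathrm d\theta.
\end{equation}

For the estimator $X_u$ we have $|f_t|\equiv1$. An estimator supported in a window of width $N$ involves at most $N^d$ vertices, so Cauchy--Schwarz gives
\begin{equation}\label{eq:l1}
\sum_{u\in L_t}|a_u|\le\sqrt{N^dE}.
\end{equation}

\subsection{Supercritical and Subcritical Cases}
If $\lambda>1$, then \eqref{eq:parseval} and $|\varphi|\le1$ give $E/A^2\le\sum_{k\ge1}\lambda^{-2k}<\infty$ for each estimator $X_u$. If $\lambda<1$, then \eqref{eq:parseval} and \eqref{eq:l1} give $A^2/E\le N^d\lambda^{2t}\to0$ for windows of width $N$. Parts~(a) and~(b) follow from Lemma~\ref{l:energy}.

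\subsection{Critical Case}
Let $\lambda=1$. On $T$ we have
\[
1-|\varphi(\theta)|^2=\frac1{n^2}\sum_{j,l=1}^n\bigl(1-\cos(\theta_j-\theta_l)\bigr)\asymp\|\theta\|^2.
\]
Here the upper bound uses $1-\cos x\le x^2/2$, and the lower bound comes from the terms with $l=n$, where $\theta_n=0$. Thus
\[
G:=\sum_{k\ge0}|\varphi|^{2k}\asymp\|\theta\|^{-2}.
\]

If $d\ge3$, then $G$ is integrable. Each estimator $X_u$ has $A=1$ and $E\le\int_TG\,\mathrm d\theta$, so single-vertex reconstruction is possible.

Now let $d\le2$, and suppose that local reconstruction is possible with width $N$. Then there is a constant $K$ such that, for infinitely many $t$, some estimator on $L_t$ supported in a window $x+[0,N)^n$ has $A=f_t(0)=1$ and $E\le K$. By \eqref{eq:l1},
\[
\bigl|e^{-\mathrm ix\cdot\theta}f_t(\theta)-1\bigr|\le\sum_{u\in L_t}|a_u|\,\bigl|(u-x)\cdot\theta\bigr|\le N\sqrt{N^dK}\,\|\theta\|_1.
\]
So $|f_t|\ge1/2$ on a neighborhood $U$ of $0$ in $T$ that does not depend on $t$. Letting $t\to\infty$ along these layers in \eqref{eq:parseval}, we find by monotone convergence that $K\ge\frac14\int_UG\,\mathrm d\theta=\infty$. This contradiction proves part~(c). \qed

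\section{Open Questions}
We close with two problems, both raised in~\cite[\S9]{JM}, that our arguments leave open.

\subsection{The true rate of decay}
The exponent in Theorem~\ref{thm:stronger}(b) is not optimal in general. For $d=1$ and $(\alpha_1,\alpha_2)=(1,1/2)$ it gives $t^{-1/6}$, while the best correlation has order $t^{-1/4}$ by~\cite[Theorem~2.2]{JM}. What is the exact order at the critical weights when $d\ge2$?

\subsection{Nonlinear update rules}
The dual recurrence exists because \eqref{eq:model} is linear. Is there a substitute for it, and for the maximum principle on a face, when each vertex applies a nonlinear rule such as the median?

\end{document}
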